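\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hd}[1]{\medskip\noindent\underline{\textbf{#1}}:}
\newcommand{\done}{\hspace{.5cm}$\blacksquare$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\title{Characters for Riemannian Manifolds and their Conformal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The differential $K$-theory character of the Levi-Civita connection is a conformal invariant. We find exactly the dimensions in which it determines a generic conformal structure. For an open dense set of metrics $g$ on a closed manifold:

\begin{center}
\begin{tabular}{|c|l|}
\hline
dimension & the metrics having the same character as $g$ \\
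\hline
$2$ to $7$ & include large families of distinct conformal classes \\
\hline
$8$ & are conformal to $g$; the forms $p_1,p_2$ force this \\
\hline
$9$ or more & are conformal to $g$; the form $p_1$ forces this \\
\hline
\end{tabular}
\end{center}

There are three results. Theorem DA (Differential Algebra) says that from dimension eight on, a generic conformal class is a rational function of the derivatives of its Pontryagin forms. Theorem CG (Conformal Geometry) is the table. Theorem SP (Spectral) says that on a closed spin manifold of odd dimension at least nine, the eta invariants mod one of the Dirac operator, twisted by connections on the trivial line bundle, determine a generic conformal class.

\medskip
History and Acknowledgement: Conformal invariance is due to Chern and Simons [3], and the question of completeness is prompted by [1]. Comparing tangent maps at two preimages of a generic value is an idea used by Connelly for frameworks [10]. The pairing of a differential right inverse with the Nash implicit function theorem follows Gromov [7].
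\end{abstract}

\section*{Introduction}

Simons and Sullivan [1] attach to a complex bundle with connection a character: an angle in $\C/\mathbb{Z}$ for every odd-dimensional stably almost complex cycle with connection in the base. They prove that the character is a complete invariant of the class in differential $K$-theory, that is, of the stable Chern-Simons ($CS$) equivalence class of [2]. One may then ask how much of the original geometry this class remembers.

We take up the question for the tangent bundle of a Riemannian manifold, where these invariants first arose [3], [5]. Chern and Simons showed that conformal metrics have the same Pontryagin forms and the same secondary invariants. Avez [4] showed that the forms depend only on the Weyl tensor. So the conformal class is the most one can hope to recover. It cannot always be recovered, since all constant metrics on a torus have the same connection. For generic metrics the answer depends only on the dimension.

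\hd{Theorem CG (Conformal Geometry)} Let $M$ be a closed manifold of dimension $n\geq2$. For every $g$ in an open dense set of metrics on $M$ (in the $C^\infty$ topology) the following holds.

\textit{i}) If $n\geq8$, then for every metric $g'$ these are equivalent: $g'$ is conformal to $g$; the Levi-Civita connections are $CS$ equivalent; their characters agree; their Pontryagin forms agree. If $n\geq9$, it is enough that the first Pontryagin forms agree.

\textit{ii}) If $n\leq7$, then for every $q$ there is a smooth $q$-parameter family of metrics through $g$, no two conformal, whose Levi-Civita connections are all $CS$ equivalent.

\medskip
Conformal means $g'=ug$ for a positive function $u$. In \textit{i}) the metric $g'$ need not be generic or close to $g$.

Part \textit{i}) comes from a local statement. Write $P_l(g)=\tr R^l$, where $R$ is the curvature, and put
\[
P=(P_2,P_4)\ \text{ if } n=8,\qquad P=P_2\ \text{ otherwise}.
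\]
Thus $P$ carries the same information as $(p_1,p_2)$ in the first case and as $p_1$ in the second.

\hd{Theorem DA (Differential Algebra)} Let $n\geq8$. There is a nonzero polynomial $\Delta$ in the entries $g_{ij}$ and finitely many of their derivatives with the following property. If $g,g'$ are smooth nondegenerate symmetric tensors near $x\in\R^n$, with $P(g)=P(g')$ and $\Delta(g)(x)\neq0$, then $g'(x)$ is a multiple of $g(x)$. Moreover, as rational functions on the space of jets of metrics, the ratios $g_{ij}/g_{11}$ are rational expressions in finitely many derivatives of the components of $P(g)$.

\medskip
The proof does not give $\Delta$ explicitly. Section 5 has two applications. One is Theorem SP on eta invariants. The other says that in dimension at least nine, a 4-form which is locally the first Pontryagin form of generic metrics is globally a Pontryagin form, and so has integral periods.

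The threshold can be guessed by counting. A conformal class depends on $\binom{n+1}{2}-1$ functions and a closed 4-form on $\binom{n-1}{3}$. These numbers are $27$ and $20$ for $n=7$, and $44$ and $56$ for $n=9$. For $n=8$ both are $35$, and $p_2$ supplies one more equation.

The count proves neither half. In high dimensions it does not exclude a second, distant solution. We show in Section 1 that the symbol of the linearized problem is injective outside a set of complex covectors of codimension two. This lets us extend across that set, and read the null quadric of $g$ from the image of the symbol (Section 2).

In low dimensions one needs a right inverse which is a differential operator. Gromov [7, 2.3.8] constructs these for underdetermined operators with generic coefficients. See [8] for Pontryagin forms of general connections and [9] for isometric immersions. Our coefficients are components of a Riemann tensor, so they are not generic in that sense. In Section 3 we use the second variation instead, in the spirit of the genericity of nonsingular controls [11].

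\section*{\S0. Background about variations of characteristic forms}

When $g$ moves in the direction of a symmetric tensor $h$, its connection moves by the endomorphism valued 1-form $\Gamma_h$ given by
\[
0.1)\qquad 2g(\Gamma_h(x)y,z)=(\nabla_xh)(y,z)+(\nabla_yh)(x,z)-(\nabla_zh)(x,y).
\]
Set $B_lh=l\,\tr(\Gamma_h\wedge R^{l-1})$. The variation of $P_l$ is $dB_lh$. The $CS$ form $T_l(g_0,g_1)$ is the integral of $B_l\dot g_t$ along the segment $g_t$ from $g_0$ to $g_1$. The two connections are $CS$ equivalent when all the $T_l$ are exact. By [1, \S1], $CS$ equivalent connections have the same character, and the character determines all the $P_l$.

For odd $l$, $R^{l-1}$ has symmetric values, so $B_lh=\frac l2\,d\tr(hR^{l-1})$ is exact. For even $l$, $R^{l-1}$ has skew values, and 0.1) with the first Bianchi identity gives
\[
0.2)\qquad B_l(ug)=0\quad\text{for every function }u.
\]
Hence conformal metrics are $CS$ equivalent. If $h=\mathrm{Lie}_Xg$, then $\Gamma_h=i_XR+\nabla(\nabla X)$, so
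\[
0.3)\qquad B_l(\mathrm{Lie}_Xg)=i_XP_l+l\,d\tr(\nabla X\circ R^{l-1}).
\]
We write $B$ for $(B_2,B_4)$ if $n=8$ and for $B_2$ otherwise.

\section*{\S1. The symbol}

This section is linear algebra over $\C$. ``General'' means outside a proper algebraic subset.

Let $T$ have dimension $n$ and a nondegenerate symmetric form $g$. Let $\cR$ be the space of algebraic curvature tensors. For a nonzero covector $\xi$, let $\nu$ be the dual vector, and put
\[
K=\ker\xi,\qquad m=n-1,\qquad \cS=S^2K^*/\C g,\qquad s=\dim\cS=\tbinom{m+1}{2}-1 .
\]
If $\xi$ is not null, $g$ is nondegenerate on $K$. If $\xi$ is null, the radical of $g$ on $K$ is $\C\nu$.

Let $\gamma_h$ be the result of replacing $\nabla$ by $\xi$ in 0.1), and let $b_l(h)=l\,\tr(\gamma_h\wedge R^{l-1})$. Write $b$ for the symbol of $B$ so obtained. For a skew endomorphism $A$,
\[
1.1)\qquad \tr(\gamma_h(x)A)=-h(x,A\nu),\qquad A\nu\in K.
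\]
So $b(h)|_K$ depends only on the class of $h$ in $\cS$, and $b_2(h)|_K=-2\sigma_R(h)$, where
\[
\sigma_R(h)(x,y,z)=h(x,R(y,z)\nu)+h(y,R(z,x)\nu)+h(z,R(x,y)\nu).
\]

\hd{Definition} For $h\in\cS$ and $X\in T$, set $\Phi_\xi(h,X)=\big(b(h)+i_XP(R)\big)|_K$.

\medskip
The domain has dimension $s+n=\binom{n+1}{2}-1$. The tensor $\xi\wedge\gamma_h$ is a multiple of the Kulkarni-Nomizu product of $\xi^2$ and $h$, so it lies in $\cR$. Since $\xi\wedge\xi=0$, we have $P(R+\xi\wedge\gamma_h)=P(R)+\xi\wedge b(h)$. Therefore
\[
1.2)\qquad \Phi_\xi(h,X)=i_XP(R+\xi\wedge\gamma_h)|_K\qquad\text{when }\xi(X)=1.
\]
When $g$ is nondegenerate on $K$, call $h\in\cS$ \textbf{simple} if it has $m$ distinct eigenvalues. The two facts needed later are these.

\hd{Proposition 1} Let $n\geq8$. For general $R$, the map $\Phi_\xi$ is injective for all $[\xi]$ outside a subset of codimension at least two in $\mathbb{P}(T^*)$.

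\hd{Proposition 2} Let $4\leq n\leq7$. For general $R$ there is a locally closed set of non-null covectors $\xi$, of dimension at least $n-1$, at which $\Phi_\xi$ is onto $\Lambda^3K^*$ and $\ker\sigma_R$ contains a simple element.

\medskip
Both are proved by counting dimensions. For $x\in K$ write $hx=h(x,\cdot)\in K^*$, and let $j(h)$ be the dimension of the span of all $hx\wedge gx\wedge\theta$ with $x\in K$, $\theta\in K^*$. We use several times that two linear maps which are proportional at each vector, the second of rank at least two, are proportional.

\hd{Lemma 1} Let $g$ be nondegenerate on a space $K$ of dimension $m\geq3$.

a) If $m\geq7$, then $\cS-0$ is a finite union of locally closed cones $\Sigma$ on which $j\geq\dim\Sigma+1$.

b) If $m\leq6$, then $j(h)=\binom m3$ for simple $h$. The other nonzero $h$ form a finite union of locally closed cones on which $\dim\Sigma-j<s-\binom m3$.

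In particular, for every $m\geq6$ one can arrange $j\geq\dim\Sigma$ on all the cones.

\hd{Proof} Identify $K$ with $K^*$, and let $t$ act on it by $h$. Modulo the forms $hx\wedge x$ one has $hx\wedge y=x\wedge hy$. So the quotient of $\Lambda^3K$ by our span is a quotient of $\Lambda^3_{\C[t]}K$. Let $m_{\lambda,i}$ be the number of Jordan blocks of $h$ with eigenvalue $\lambda$ and size at least $i$. Decomposing into cyclic modules gives
\[
j(h)\geq\tbinom m3-\textstyle\sum_{\lambda,i}\binom{m_{\lambda,i}}{3}.
\]
Put $r=\min_\lambda\operatorname{rank}(h-\lambda g)$. The $m_{\lambda,i}$ add up to $m$, and the largest is $m-r$. Hence $j=\binom m3$ if $r\geq m-2$, and
\[
j\geq\tbinom{m-1}{2}\ \ (r=1),\qquad j\geq(m-2)^2\ \ (r=2),\qquad j\geq\tfrac32(m-2)(m-3)\ \ (r\geq3,\ m\geq6).
\]
For the last bound, convexity shows that the worst partition is $(m-3,3)$.

The cone with given $r$ has dimension at most $\min\big(rm-\binom r2,\,s\big)$. For $m\geq7$ the three bounds exceed $m$, $2m-1$ and $s$ respectively. This is a).

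For $m=3,4,5,6$ the number $s-\binom m3$ is $4,5,4,0$. The non-simple $h$ with $r\geq m-2$ form a cone of dimension less than $s$. The remaining cases are $(m,r)=(4,1),(5,1),(5,2),(6,1),(6,2),(6,3)$, where $\dim\Sigma-j$ is at most $1,-1,0,-4,-5,-3$. This is b). \done

\hd{Lemma 2} The rank $\rho(h)$ of the map $R\mapsto\sigma_R(h)$ is at least $j(h)$. If $n\geq8$, the $R$ for which $\sigma_R$ is not injective on $\cS$ have codimension at least two when $\xi$ is not null, and at least one when $\xi$ is null.

\hd{Proof} Take a basis of $T$ which contains $\nu$ and a basis of $K$. The curvature symmetries only relate components having the same four indices. One sees from this that $C(y,z)=R(y,z)\nu$ can be any $K$-valued 2-form on $K$ for which the cyclic sum of $g(x,C(y,z))$ vanishes. Taking $C=(gx\wedge\theta)\otimes x$ shows that the image $I$ of $R\mapsto\sigma_R(h)$ contains $hx\wedge gx\wedge\theta$. If $\xi$ is null, taking $C=\beta\otimes\nu$ shows that $I$ also contains $h\nu\wedge\Lambda^2K^*$.

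The $R$ which kill some element of a cone $\Sigma\subset\cS-0$ have codimension at least
\[
1.3)\qquad \min\nolimits_\Sigma\rho-\dim\Sigma+1 .
\]
So Lemma 1a) settles the non-null case. In the null case we must show $\rho\geq\dim\Sigma$ on suitable cones. The form $g$ is nondegenerate on $\bar K=K/\C\nu$, which has dimension at least six. Put $u=h\nu$.

If $u=0$, then $h$ is a form on $\bar K$, and Lemma 1 applies to it.

If $u(\nu)\neq0$, then $h=u^2/u(\nu)+\bar h$ with $\bar h$ a form on $\bar K$. Counting $u\wedge\Lambda^2K^*$ and then working modulo $u$ gives $\rho(h)\geq\binom{m-1}{2}+j(\bar h)$. The choice of $u$ adds only $m\leq\binom{m-1}{2}$ parameters, so Lemma 1 applies again.

The $h$ with $u\neq0$ and $u(\nu)=0$ form a cone of dimension $s-1$. For $\theta\in\bar K^*$ we have $i_\nu(hx\wedge gx\wedge\theta)=u(x)\,gx\wedge\theta$. So $i_\nu$ maps $I$ onto $\Lambda^2\bar K^*$. Its kernel contains $u\wedge\Lambda^2\bar K^*$, whence
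\[
\rho(h)\geq\tbinom{m-1}{2}+\tbinom{m-2}{2}=(m-2)^2 .
\]
If $h$ is a multiple of $g$ on $\ker u$, then modulo $g$ it is a product of two covectors. Such $h$ depend on at most $2m\leq(m-2)^2$ parameters. Otherwise some $hx\wedge gx\wedge\theta$ with $x\in\ker u$ and $\theta\in\bar K^*$ is nonzero on $\ker u$. This is one more independent element of the kernel of $i_\nu$. Then $\rho(h)\geq(m-2)^2+1\geq s-1$, the last difference being $\frac12(m-2)(m-7)$. \done

\medskip
The vector $X$ brings in quadratic equations for $R$. We count them by a standard argument (compare Birch [12]).

\hd{Lemma 3} Take $a$ polynomials of degree at most two on a vector space. If every nontrivial combination of their quadratic parts has rank at least $2a-1$, their common zeros have codimension at least $a$. If they are homogeneous and these ranks are at least $2a+1$, the zero set is irreducible.

\hd{Proof} Intersecting with the hyperplane at infinity reduces the first claim to the homogeneous case. The differentials are then independent outside the union of the radicals of the combinations, and this union has codimension at least $(2a-1)-(a-1)=a$. Under the stronger hypothesis it has codimension at least $a+2$. The zero set is then a complete intersection, nonsingular in codimension one, and so normal. It is a cone, so it is connected, and hence irreducible. \done

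\hd{Lemma 4} a) For $n\geq7$ and $0\neq\Omega\in\Lambda^4T$, the quadratic form $Q_\Omega(R)=\langle\tr R^2,\Omega\rangle$ on $\cR$ has rank at least $3n^2-11n$.

b) For $n\geq8$ and $0\neq\phi\in\Lambda^3K$, the bilinear form $\langle\sigma_R(h),\phi\rangle$ on $\cR\times\cS$ has rank at least $3m-4$.

\hd{Proof} Rank can only drop on the closure of an orbit. By the Borel fixed point theorem we may therefore take $\Omega$ and $\phi$ to be highest weight vectors, and these are decomposable. In a) the group is $SO(T)$. In b) it is $SO(K)$ if $\xi$ is not null. If $\xi$ is null it is a Borel subgroup of $SO(T)$ preserving $\C\nu$, acting on $\Lambda^3K\subset\Lambda^3T$.

a) Let $\Pi$ be the 4-plane of $\Omega$. Then $Q_\Omega$ is pulled back from a nondegenerate form on $\Lambda^2\Pi^*\otimes\mathfrak{so}(T)$, a space of dimension $3n(n-1)$. Extend a basis of $\Pi$ to one of $T$. The components with four indices in $\Pi$ satisfy $36-20=16$ relations. Those with exactly three satisfy $4(n-4)$ cyclic relations. The rest are free. So the image of $\cR$ has codimension $4n$, and the rank is at least $3n(n-1)-8n$.

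b) Let $\Pi\subset K$ be the 3-plane of $\phi$, and suppose $h$ pairs to zero with every $R$. By the proof of Lemma 2, $hx\wedge gx$ vanishes on $\Pi$ for all $x\in K$. The map $x\mapsto gx|_\Pi$ has rank at least two, so some $h-\lambda g$ is a form on $K/\Pi$. The rank is thus at least $s-\binom{m-2}{2}=3m-4$. \done

\hd{Proof of Proposition 1} Fix $\xi$. We show that the $R$ for which $\Phi_\xi$ kills some $(h,X)$ with $X\neq0$ have codimension at least two. With Lemma 2, this shows that the pairs $(R,[\xi])$ where $\Phi_\xi$ is not injective have codimension at least two, which implies the Proposition.

\textit{Case $\xi(X)=1$.} Let $Z_X=\{R: i_XP(R)|_K=0\}$. We claim that $Z_X$ has codimension at least $\binom{n+1}{2}=s+n+1$. Among its equations are $Q_{X\wedge\phi}=0$ for $\phi\in\Lambda^3K$. For $n\geq9$ there are $\binom{n-1}{3}\geq\binom{n+1}{2}$ of these, and $3n^2-11n\geq n(n+1)$. Lemmas 3 and 4a) give the claim.

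For $n=8$ there are $35$, with ranks at least $104$, so they define an irreducible variety of codimension $35$. It suffices to find $R$ with $P_2=0$ and $P_4\neq0$. Take a basis of hyperbolic pairs $e_i,f_i$, $i\in\mathbb{Z}/4$. Let $A_i$ send $e_i$ to $e_{i+1}$, send $f_{i+1}$ to $-f_i$, and kill the other basis vectors. The 2-forms $\omega_i=g(A_i\cdot,\cdot)$ are decomposable, so $R=\sum\omega_i\otimes A_i$ is in $\cR$. One has $\tr R^2=0$ and $\tr R^4=8\,\omega_0\wedge\omega_1\wedge\omega_2\wedge\omega_3\neq0$. This proves the claim.

By 1.2), the $R$ in question lie in translates of the $Z_X$, depending on $s$ parameters for $h$ and $n-1$ for $X$. So they have codimension at least two.

\textit{Case $0\neq X\in K$.} The equations include
\[
Q_{X\wedge\phi}(R)-2\langle\sigma_R(h),\phi\rangle=0,\qquad\phi\in\Lambda^3K .
\]
Choose $c$ independent $\phi$ in $X\wedge\Lambda^2K$, and $a$ more which are independent modulo this subspace. Take $(a,c)=(20,15)$ for $n=8$, $(35,9)$ for $n=9$, and $(s+n,0)$ for $n\geq10$. This is possible because $a\leq\binom{n-2}{3}$ and $c\leq\binom{n-2}{2}$. In each case $a+c=s+n$.

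The first $c$ equations are bilinear. By Lemmas 3 and 4b) they define a set of codimension $c$ in $\cR\times\cS$. Its fibre over each $h$ is a linear subspace of $\cR$ of codimension at most $c$. On that subspace, the quadratic parts of nontrivial combinations of the other equations have rank at least $3n^2-11n-2c\geq2a-1$. So they cut each fibre down by at least $a$.

The solutions thus have codimension at least $s+n$ in $\cR\times\cS$, and their projection has codimension at least $n$ in $\cR$. The line of $X$ depends on $n-2$ parameters. \done

\hd{Proof of Proposition 2} Fix a non-null $\xi$. Suppose $n\leq6$. By Lemmas 1b) and 2, the variety $\{(R,h):\sigma_R(h)=0\}$ has dimension at most $\dim\cR+s-\binom m3$, and the part where $h$ is not simple has dimension below this bound. Every $\ker\sigma_R$ has dimension at least $s-\binom m3$. So for general $R$ the map $\sigma_R$ is onto and has a simple element in its kernel. The same then holds for general $(R,\xi)$.

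Suppose $n=7$. Now $\sigma_R$ is a $20\times20$ matrix. By Lemma 1b) and 1.3), its determinant is not identically zero, and the $R$ which kill a nonzero non-simple element have codimension at least two. Every 2-plane in $\cS$ contains such an element, a zero of the discriminant. So at a general point of each component of the hypersurface $Y=\{\det\sigma_R=0\}$, the kernel is a line spanned by a simple element.

Choose $X$ with $\xi(X)=1$. By 1.2), the variety $\{(R,h):\Phi_\xi(h,X)=0\}$ is isomorphic to $Z_X\times\cS$. By Lemmas 3 and 4a) it is irreducible of dimension $\dim\cR$. It has points over $\cR-Y$, so its part over $Y$ has smaller dimension. Its nonempty fibres over $Y$ have positive dimension. Hence the fibre over a general point of $Y$ is empty. At such a point $i_XP|_K$ is outside the hyperplane $\operatorname{im}\sigma_R$, so $\Phi_\xi$ is onto.

Now let $\xi$ vary over non-null covectors. The required properties hold on a dense constructible subset of the hypersurface $\det\sigma_R=0$ in the space of pairs $(R,\xi)$. It remains to see that this hypersurface dominates $\cR$. If it did not, a nonconstant polynomial $f(R)$ would divide $\det\sigma_R$ for every non-null $\xi$. Then $f$ would be invariant under translation by multiples of $\omega\otimes\omega$, for each decomposable 2-form $\omega$ having a non-null vector in its kernel. These tensors span $\cR$, a contradiction. \done

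\section*{\S2. Differential Algebra: the conformal class is recovered when $n\geq8$}

We refer to [13] for differential algebra. Let $E\supset\C$ be a field with commuting $\C$-linear derivations $\partial_1,\dots,\partial_n$. Let $D=E[\partial_1,\dots,\partial_n]$ be its ring of linear differential operators. It has a skew field of fractions, so matrices over $D$ have a rank.

A \textbf{metric over $E$} is an invertible symmetric $n\times n$ matrix. The formulas of Section 0, and $P(ug)=P(g)$, are identities between rational functions of jets, so they hold over $E$. Call $g$ \textbf{generic} if its entries $g_{ij}$, $i\leq j$, and all their derivatives are algebraically independent over $\C$. Every pair $(g,R)$ comes from a 2-jet. So the conclusions of Propositions 1 and 2 hold for the curvature of a generic metric, over the algebraic closure $\bar E$.

Let $\delta:E\to\Omega_{E/\C}$ be the universal derivation. The target is a left $D$-module, and $\delta$ commutes with the $\partial_i$. Applying $\delta$ to a differential expression gives its linearization. In characteristic zero, elements are algebraically independent exactly when their differentials are linearly independent. So $g$ is generic exactly when the $\delta g_{ij}$ are independent over $D$.

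\hd{Lemma 5} Let $L$ be a matrix over $D$ whose $i$-th column has order at most $d_i$. Let $L(\xi)$ be formed from the parts of order $d_i$.

a) If $L(\xi)$ is injective over $E(\xi)$, then $L$ has independent columns, and the principal symbols of the rows $A$ with $AL=0$ span the left kernel of $L(\xi)$.

b) If $L(\xi)$ is onto, its kernel is spanned by the leading parts of the columns $U$ with $LU=0$. Here the leading part consists of the terms of order $N-d_i$ in $U_i$, where $N=\max_i(\operatorname{ord}U_i+d_i)$.

\hd{Proof} The leading part of a relation among the rows or columns of $L$ is such a relation for $L(\xi)$. So $L$ has maximal rank when $L(\xi)$ does, and the two kernels being compared have equal rank. A submodule of a free $D$-module has the same rank as its module of leading parts, since both ranks are read from the coefficient of degree $n$ in the same Hilbert polynomial. \done

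\hd{Proposition 3} Let $n\geq8$. If $g,g'$ are metrics over $E$, $g$ is generic and $P(g')=P(g)$, then $g'$ is a multiple of $g$.

\hd{Proof} \textit{Step 1: the image of $\Phi_\xi$ depends only on $P$.} Let $L=dB$, so that $\delta P=L\,\delta g$. Consider also
\[
L^0(h,X)=d(Bh+i_XP),
\]
where $h$ is restricted to the span of $s$ coordinate tensors which form a basis of $\cS$ over $E(\xi)$. Give its columns order two in $h$ and order one in $X$. Its symbol is $\xi\wedge\Phi_\xi$, which is injective by Proposition 1. So $L^0$ has rank $s+n$.

By 0.3), $L^0$ factors through $L$. By 0.2), $L$ has rank at most $s+n$. Hence $L$ has rank $s+n$, and $L$ and $L^0$ have the same left kernel. As $g$ is generic, this kernel is the module of $D$-linear relations among the components of $\delta P$. By Lemma 5a) it determines the image of $\Phi_\xi$ over $E(\xi)$.

\textit{Step 2: we may assume $g'$ is generic.} Divide $g'$ by one of its nonzero entries. The components of $\delta P$ generate a module of rank $s+n$, and they lie in the span of the differentials of the other $s+n$ entries. So these differentials are independent over $D$. Adjoin a differential indeterminate to $E$ and multiply $g'$ by it. The result is generic and has the same $P$. Writing $b',\Phi'$ for its symbols, Step 1 shows that $\Phi'_\xi$ and $\Phi_\xi$ have the same image over $E(\xi)$.

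\textit{Step 3: the image determines the conformal class.} Work over $\bar E$. The spaces $\cS$ form a vector bundle $\mathcal V$ on $\mathbb{P}(T^*)$, with resolution
\[
0\to T^*\otimes\mathcal O(-1)\to (S^2T^*/g)\otimes\mathcal O\to\mathcal V\to0 .
\]
Thus $H^0(\mathcal V)=S^2T^*/g$. Fix $h'\in S^2T^*$. Wherever $\Phi_\xi$ is injective there is a unique solution of
\[
b'(h')|_K=\Phi_\xi\big(h(\xi),X(\xi)\big).
\]
It is regular in $\xi$, and $h(\xi)$ is homogeneous of degree zero. By Proposition 1, $h(\xi)$ is a section of $\mathcal V$ defined outside codimension two, so it extends to a global section. We obtain a linear map
\[
\Theta:S^2T^*\to S^2T^*/g .
\]
It kills $g'$. It is not zero, since otherwise $\Phi'_\xi$ would have rank at most $n$.

If $h'$ is divisible by $\xi$, then $b'(h')|_K=0$. So $\Theta(\xi\eta)$ is divisible by $\xi$ modulo $g$. This holds for general $\xi$, and so for all $\xi$. Likewise $\Theta(\xi\eta)$ is divisible by $\eta$ modulo $g$. The two representatives differ by a multiple of $g$ of rank at most four, so they are equal. For independent $\xi,\eta$ it follows that $\Theta(\xi\eta)$ is a multiple of the class of $\xi\eta$. By linearity in each factor, the multiple is constant. So $\Theta$ is a nonzero multiple of the projection, and $\Theta g'=0$ says that $g'$ is a multiple of $g$. \done

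\hd{Proof of Theorem DA} We use that in characteristic zero, the minimal primes over a differential ideal are differential.

Take the ring of polynomials in the jets of $g$ and $g'$, with both determinants inverted. Let $J$ be the differential ideal generated by $P(g)-P(g')$, and let $\mu=g_{ij}g'_{kl}-g_{kl}g'_{ij}$. Suppose $J$ contains no element $\Delta_\mu\mu^N$ with $\Delta_\mu$ a nonzero polynomial in the jets of $g$. These elements form a multiplicative set, so some minimal prime over $J$ avoids them all. In the fraction field of the quotient, $g$ is generic, $P(g)=P(g')$ and $\mu\neq0$. This contradicts Proposition 3.

So each $\mu$ has such a $\Delta_\mu$. Let $\Delta$ be their product. Elements of $J$ vanish on the jets of smooth solutions, which proves the first assertion.

For the second, let $F$ be the field of rational functions of the jets of $g$, and $F_0$ the differential subfield generated by the components of $P$. The ring $F\otimes_{F_0}F$ is reduced. Modulo each minimal prime, the two copies of $g$ are proportional by Proposition 3. So $f=g_{ij}/g_{11}$ satisfies $f\otimes1=1\otimes f$, which means $f\in F_0$. \done

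\section*{\S3. A differential right inverse when $4\leq n\leq7$}

For a symmetric tensor $h$ and a 2-form $\beta$, set $\cL(h,\beta)=B_2h+d\beta$.

\hd{Proposition 4} Let $4\leq n\leq7$. There is a linear differential operator $\cM$, whose coefficients are real rational functions of the jets of $g$, with $\cL\cM=1$. The trace-free part of the first component of $1-\cM\cL$ is a nonzero operator.

\hd{Proof} Work over the field $F$ above. By 0.3) it suffices to find a right inverse of
\[
\tilde\cL(h,X,\beta)=B_2h+i_XP+d\beta ,
\]
and then to take real parts. The formal adjoint $\tilde\cL^*$ acts on forms $\alpha$ of degree $n-3$. If there is no right inverse, the rows of $\tilde\cL^*$ generate a proper left submodule of the free module. The fraction field of the symmetric algebra over $F$ of the quotient is then a differential field $E\supset F$ containing a solution
\[
\tilde\cL^*\alpha=0,\qquad\alpha\neq0 .
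\]
We show that this is impossible.

Applying $\delta$ gives $\tilde\cL^*\delta\alpha+H\delta g=0$, where $H$ is the linearization of $\tilde\cL^*\alpha$ in $g$ with $\alpha$ held fixed. Let $U$ be a column of operators with $\tilde\cL U=0$. Then $U^*H\delta g=0$. Since $g$ is generic, $U^*H=0$, that is, $H^*U=0$.

The three blocks of columns of $\tilde\cL$ have orders $1,0,1$. The first two blocks of $H^*$ have orders at most $3,2$, and the third is zero. The symbol $\tilde\cL(\xi)$ is onto exactly when $\Phi_\xi$ is, and by Proposition 2 this happens for some $\xi$. So Lemma 5b) shows that $H^*(\xi)$ vanishes on $\ker\tilde\cL(\xi)$ over $E(\xi)$. These kernels form a vector bundle where $\Phi_\xi$ is onto, so the vanishing holds at each such covector.

Take one of the covectors $\xi$ of Proposition 2, over $\bar E$. Represent a simple element of $\ker\sigma_R$ by a tensor $k$ with $k(\nu,\cdot)=0$. Then $(k,0,\beta)\in\ker\tilde\cL(\xi)$ for some $\beta$. The third order part of $H$ comes from varying the factor $R$ in $B_2$, and the symbol of the variation of $R$ is $\xi\wedge\gamma_h$. Hence
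\[
\alpha\wedge\xi\wedge\tr(\gamma_k\wedge\gamma_h)=0\qquad\text{for all }h.
\]
If $h(\nu,\cdot)=0$ and $x,y\in K$, then 1.1) gives
\[
\tr(\gamma_k\wedge\gamma_h)(x,y)=-\tfrac12\,\xi(\nu)\,g(x,[k,h]y).
\]
Since $k$ is simple, $[k,h]$ runs over all skew endomorphisms of $K$. So $\alpha\wedge\xi=0$.

This holds on a set of covectors of dimension at least $n-1$. But the covectors dividing a nonzero form of degree $n-3$ form a space of dimension at most $n-3$. This contradiction shows that $\cM$ exists.

The operator $1-\cM\cL$ projects onto $\ker\cL$, which has rank $n^2-\binom n3>n$. By 0.2), the elements of $\ker\cL$ with $h$ a multiple of $g$ are the $(ug,\beta)$ with $d\beta=0$, and these have rank $1+(n-1)=n$. This proves the last assertion. \done

\section*{\S4. Conformal Geometry: the proof of Theorem CG}

\hd{Definition} For $n\geq8$, a smooth metric is \textbf{regular} if every nonempty open set contains a point where $\Delta(g)\neq0$ in some coordinate system.

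\hd{Proof of \textit{i})} Cover $M$ by the interiors of finitely many closed coordinate balls. Choose a Whitney stratification of the proper algebraic set $\Delta=0$ in the space of real jets. By Thom transversality, the metrics whose jets are transverse to it over each ball form an open dense set. All strata have positive codimension, so these metrics are regular.

If $g$ is regular and $P(g')=P(g)$, Theorem DA makes $g'$ proportional to $g$ on a dense set, and hence everywhere. The other implications are in Section 0. \done

\medskip
For \textit{ii}) we use the Nash-Moser theorem in the following form [14, III.1.1.3]. If the derivatives of a smooth tame map between tame Fr\'echet spaces have a smooth tame family of right inverses near a point, then the map has a smooth local right inverse through that point. Smooth sections supported in a closed ball form a tame space, and nonlinear differential operators are smooth tame maps [14, II.1.3, II.2.2].

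\hd{Proof of \textit{ii})} For $n\geq4$, call a closed coordinate ball \textbf{good} for $g$ if the denominators of $\cM$, and a fixed nonzero coefficient of the second operator in Proposition 4, vanish nowhere on it. The metrics having a good ball form an open dense set $\mathcal U$. For $n=2,3$, call every ball good, set $\cL=\cM=0$, and omit $\beta$ and the map $\mathcal D$ below.

Fix $g$ and a good ball. All tensors below are supported in the ball. Let $\mathcal K_g$ be the kernel of $\cL_g$ on these tensors, and put
\[
\mathcal D(h,\beta)=T_2(g,g+h)+d\beta .
\]
By the transgression formula for a two-parameter family of connections, the derivative of $\mathcal D$ at $(h,\beta)$ is
\[
(\dot h,\dot\beta)\mapsto\cL_{g+h}(\dot h,\ \dot\beta+c_h\dot h),
\]
where $c_h$ is a linear differential operator depending smoothly on a jet of $h$. So $\cM_{g+h}$ provides a smooth tame family of right inverses for small $h$. They preserve supports because they are differential operators.

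Let $\ell(h)$ be a smooth function with values in $\R^q$, such that $\ell(0)=0$ and $d\ell$ maps $\mathcal K_g$ onto $\R^q$. Pick $v_1,\dots,v_q\in\mathcal K_g$ mapping to a basis. Correcting by the elements $(1-\cM_{g+h}\cL_{g+h})v_i$ gives smooth tame right inverses for the derivative of $(\mathcal D,\ell)$. The Nash-Moser theorem now gives a smooth family $(h_t,\beta_t)$, for $t$ near $0$ in $\R^q$, with
\[
h_0=0,\qquad \mathcal D(h_t,\beta_t)=0,\qquad\ell(h_t)=t .
\]

Take the components of $\ell$ to be ratios $(g+h)_{ij}(x)/(g+h)_{11}(x)$, minus their values at $h=0$. At any interior point $x$ of the ball, Proposition 4 gives an element of $\mathcal K_g$, supported arbitrarily near $x$, whose trace-free part at $x$ is nonzero. So the differentials of these ratios span an infinite-dimensional space of functionals on $\mathcal K_g$, and $q$ may be as large as we like. No two of the metrics $g+h_t$ are conformal.

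By Section 0, the only $CS$ form not yet known to be exact is the top degree form $T_l$, $l=(n+1)/2$, when $n=3$ or $7$. It is supported in the ball, so it is exact if its integral $f(h)$ vanishes. The derivative of $f$ at $h$ is $\dot h\mapsto\int B_l\dot h$, computed with the metric $g+h$.

Let $\mathcal U_1\subset\mathcal U$ consist of the $g$ for which $\int B_l$ is nonzero on $\mathcal K_g$ for some good ball. This set is open, because the projection $1-\cM_g\cL_g$ is continuous in $g$. For $g\in\mathcal U_1$, use such a ball, include $f$ as an extra component of $\ell$, and set that parameter to zero. For $g$ in the interior of $\mathcal U-\mathcal U_1$, the velocities of the family give elements of $\mathcal K_{g+h_t}$, so $f(h_t)$ is constant for small $t$, and hence zero. These two sets together are open and dense. \done

\section*{\S5. Eta invariants, and a passage from local to global}

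Let $M$ be a closed spin manifold of odd dimension. For a real 1-form $a$, let $\bar\eta(g,a)=\frac12(\eta+\dim\ker)$ be the reduced eta invariant of the Dirac operator twisted by the connection $d+ia$.

\hd{Theorem SP (Spectral)} Let $n\geq9$, let $g$ be regular, and let $g'$ be any metric. Then $\bar\eta(g,a)\equiv\bar\eta(g',a)$ mod one for all $a$ if and only if $g'$ is conformal to $g$.

\hd{Proof} Let $\hat T$ be the $CS$ form of the $\hat A$ polynomial from $g$ to $g'$. The Atiyah-Patodi-Singer theorem [6] on $M\times[0,1]$ gives
\[
\bar\eta(g',a)-\bar\eta(g,a)\equiv\pm\int_M\hat T\wedge\exp(-da/2\pi)\pmod 1 .
\]
If the metrics are conformal, $\hat T$ is exact and the integral vanishes.

Conversely, suppose the integral is always an integer. Replacing $a$ by $ta$ gives a polynomial in the real variable $t$ with integer values, which must be constant. Put $r=(n-3)/2$, and let $\theta$ be the differential of the degree three part of $\hat T$. It is a nonzero constant times $P_2(g')-P_2(g)$. The coefficient of $t^r$ gives $\int\theta\wedge a\wedge(da)^{r-1}=0$ for all $a$. Varying $a$ gives $\theta\wedge(da)^{r-1}=0$. At each point the forms $(da)^{r-1}$ span $\Lambda^{n-5}$, so $\theta=0$. Now apply Section 4. \done

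\hd{Corollary of Theorem DA} Let $n\geq9$, and let $\omega$ be a 4-form on $M$. Suppose each point has a neighborhood on which $\omega$ is the first Pontryagin form of a regular metric. Then $\omega$ is the first Pontryagin form of a metric on $M$, unique up to conformal change. In particular $\omega$ represents $p_1(M)$, and its periods are integers.

\hd{Proof} By Theorem DA the local metrics are conformal on overlaps. Combining them by a partition of unity gives a metric conformal to each of them. Its Pontryagin form is $\omega$ by 0.2). Uniqueness is Theorem DA again. \done

\section*{References}

\begin{enumerate}
\item Simons, James and Sullivan, Dennis. ``Characters for Complex Bundles and their Connections''. arXiv preprint. March 2018.

\item Simons, James and Sullivan, Dennis. ``Structured Vector Bundles Define Differential $K$-theory''. Clay Math. Proc. 11. 2010. pp. 579-599.

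\item Chern, S.S. and Simons, James. ``Characteristic Forms and Geometric Invariants''. Ann. of Math. 99. 1974. pp. 48-69.

\item Avez, Andr\'e. ``Characteristic Classes and Weyl Tensor: Applications to General Relativity''. Proc. Nat. Acad. Sci. USA 66. 1970. pp. 265-268.

\item Cheeger, Jeff and Simons, James. ``Differential Characters and Geometric Invariants''. Lecture Notes in Math. 1167. Springer. 1985.

\item Atiyah, M.F., Patodi, V.K. and Singer, I.M. ``Spectral Asymmetry and Riemannian Geometry I''. Math. Proc. Camb. Phil. Soc. 77. 1975. pp. 43-69.

\item Gromov, Mikhael. ``Partial Differential Relations''. Springer. 1986.

\item Datta, Mahuya. ``Connections with Prescribed First Pontrjagin Form''. Trans. Amer. Math. Soc. 355. 2003.

\item De Leo, Roberto. ``Proof of a Gromov Conjecture on the Infinitesimal Invertibility of the Metric Inducing Operators''. arXiv:1711.01709.

\item Connelly, Robert. ``Generic Global Rigidity''. Discrete Comput. Geom. 33. 2005. pp. 549-563.

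\item Sontag, Eduardo. ``Universal Nonsingular Controls''. Systems Control Lett. 19. 1992. pp. 221-224.

\item Birch, B.J. ``Forms in Many Variables''. Proc. Roy. Soc. London A 265. 1962. pp. 245-263.

\item Kolchin, E.R. ``Differential Algebra and Algebraic Groups''. Academic Press. 1973.

\item Hamilton, Richard. ``The Inverse Function Theorem of Nash and Moser''. Bull. Amer. Math. Soc. 7. 1982. pp. 65-222.
\end{enumerate}

\end{document}
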